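\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{Asymptotically Optimal Explicit Subspace Evasive Sets\\ via Annihilating Polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $A\subseteq\F_q^n$ is $(r,c)$ subspace evasive if no subspace of dimension $r$ contains more than $c$ of its points. For $|A|\ge q^{(1-\eps)n}$, Brakensiek, Chen, Cheraghchi, Goyal, Guruswami, Putterman and Zhang recently gave an explicit construction with $c=O(r\log(r/\eps)/\eps)$ for constant $r$ and $\eps$, and announced one with $c=O(r/\eps)$. The lower bound of Sudakov and Tomon is roughly $r/(8\eps)$.

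We determine the leading constant and attain it explicitly. Over every finite field and for all large $n$, we construct such a set with $c\le\lceil r/\eps\rceil$, and we prove that every such set has $c\ge\lfloor (r-2\log_2(r/\eps)-2)/\eps\rfloor$. The dimension $r$ may also grow: for fixed $\eps,\eta>0$, we reach $c<(1+\eta)r/\eps$ in polynomial time for all $r$ up to order $\log n/\log\log n$. Our set is the graph of a single polynomial map over an extension field. As a corollary, we obtain explicit capacity-achieving list-recoverable codes with list size $O(\ell/\eps^2)$.
\end{abstract}

\section{Introduction}

This paper asks how thinly a large explicit subset of $\F_q^n$ can meet every subspace of small dimension. Such sets are called \emph{subspace evasive}. Pudl\'ak and R\"odl~\cite{PR04} introduced them in order to build bipartite Ramsey graphs. Guruswami~\cite{Gur11} later showed that they reduce the list size of algebraic list-decodable codes.

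Fix $r\ge1$ and $0<\eps<1$, and consider sets of size at least $q^{(1-\eps)n}$. Let $c$ be the largest number of points of the set in one $r$-dimensional subspace. A random set has $c=O(r/\eps)$~\cite{Gur11}. Lower bounds of this order were proved by Ben-Aroya and Shinkar~\cite{BS14} and, in a wider range, by Sudakov and Tomon~\cite{ST24}. The latter show that for $\eps<1/20$ and large $n$, some $r$-dimensional affine subspace contains more than $(r-\log_2(1/\eps))/(8\eps)$ points of the set.

The first explicit constructions, by Dvir and Lovett~\cite{DL12} and Ben-Aroya and Shinkar~\cite{BS14}, had $c$ exponential in $r$. Brakensiek, Chen, Cheraghchi, Goyal, Guruswami, Putterman and Zhang~\cite{BCC26} reduced this to $O(\min(r^2/\eps,\,r\log(r/\eps)/\eps))$ for constant $r$ and $\eps$. At the end of their paper they also report that GPT-6 found a construction with $c=O(r/\eps)$, with details to appear separately. We therefore regard the order $r/\eps$ as known and ask for the sharp answer.

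\begin{question}\label{q:main}
What is the asymptotically smallest possible value of $c$, and does an explicit set attain it?
\end{question}

The answer is $r/\eps$, with leading constant exactly $1$, and it is attained explicitly.

\begin{theorem}[Main Theorem, informal, see Sections~\ref{sec:explicit} and~\ref{sec:lower}]\label{thm:informal}
Let $r\ge1$ and $\eps\in(0,1)$. For all $n\ge n_0(r,\eps)$ and every prime power $q$, the following hold.
\begin{enumerate}
\item There is an explicit $(r,c)$ subspace evasive set $A\subseteq\F_q^n$ with $|A|\ge q^{(1-\eps)n}$ and
\[c\le\lceil r/\eps\rceil.\]
\item Every $(r,c)$ subspace evasive set $A\subseteq\F_q^n$ with $|A|\ge q^{(1-\eps)n}$ has
\[c\ge\left\lfloor\frac{r-2\log_2(r/\eps)-2}{\eps}\right\rfloor.\]
\end{enumerate}
\end{theorem}

The ratio of the two bounds tends to $1$ whenever $r/\log(2/\eps)\to\infty$. Some such condition is needed, because $c\le2^r$ over $\F_2$. We have not seen the construction announced in~\cite{BCC26}, so we cannot say whether its method overlaps with ours. The results here that go beyond the announced statement are the constant $1$, the matching lower bound, and the range of growing $r$ described next.

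\subsection{Our Results and Techniques}

As in~\cite{BCC26}, we work with linear subspaces.

\begin{definition}[Subspace evasive set]
A set $A\subseteq\F_q^n$ is \emph{$(r,c)$ subspace evasive} if $|A\cap U|\le c$ for every linear subspace $U$ of dimension at most $r$.
\end{definition}

Theorem~\ref{thm:informal} also holds for affine subspaces, with $r+1$ in place of $r$ in the upper bound.

Our formal result, Theorem~\ref{thm:main}, has an accuracy parameter $\eta$ and gives $c<(1+\eta)r/\eps$. The exponent in its running time is an absolute constant. For fixed $\eps$ and $\eta$, the construction takes polynomial time for all $r\le\delta\log n/\log\log n$, where $\delta=\delta(\eps,\eta)>0$. Table~\ref{tab:ses} compares it with earlier work.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Source & Intersection size $c$ & Time or range\\ \hline\hline
Random set \cite{Gur11} & $O(r/\eps)$ & not explicit\\ \hline
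\cite{DL12} & $(r/\eps)^r$ & explicit\\ \hline
\cite{BS14} & $(2/\eps)^r$ & constant $r,\eps$\\ \hline
\cite{BCC26} & $O(r^2/\eps)$ & $\max(r,q)^{O(r^3/\eps)}+\poly(n,r,\log q)$\\ \hline
\cite{BCC26} & $O(r\log(r/\eps)/\eps)$ & $O_{q,r,\eps}(1)\poly(n)$, or $n^{O(rc)}$ for $q\le\poly(n)$\\ \hline
Announced in \cite{BCC26} & $O(r/\eps)$ & details not given\\ \hline
\textbf{Theorem~\ref{thm:main}} & $\le\lceil r/\eps\rceil$ & $\poly(n)$ for $n\ge2^{\poly(r/\eps)}$\\ \hline
\textbf{Theorem~\ref{thm:main}} & $<(1+\eta)r/\eps$ & $\poly(n)$ for $n\ge 2^{\widetilde O(r/(\eta\eps)^2)}$\\ \hline\hline
\cite{ST24} (affine) & $>(r-\log_2(1/\eps))/(8\eps)$ & lower bound, $\eps<1/20$\\ \hline
\textbf{Corollary~\ref{cor:lower}} & $\ge(r-O(\log(2r/\eps)))/\eps$ & lower bound\\ \hline
\end{tabular}
\caption{Subspace evasive sets of size at least $q^{(1-\eps)n}$.}\label{tab:ses}
\end{table}

\paragraph{Key Idea: Counting Unknowns over an Extension Field.}
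Identify $\F_q^n$ with $K^m$, where $K=\F_{q^N}$ and $m$ is small. Let $A$ be the graph of a polynomial map $K^{m-b}\to K^b$, where $b/m\approx\eps$. Suppose that $s$ points of $A$ span at most $r$ dimensions over $\F_q$. They are then $\F_q$-linear combinations of $r$ vectors, which are described by $rm$ unknowns in $K$. Membership in $A$ imposes $bs$ equations on these unknowns.

If $bs>rm$, we can eliminate the unknowns and obtain a nonzero polynomial equation on the coefficients of the map. This equation is defined over $\F_q$, and its degree depends on neither $N$ nor $q$. We choose the coefficients to be widely spaced powers of a generator of $K$, so that no such equation can hold. The condition $bs>rm$ is the one that appears in the union bound for a random set, which is why no constant factor is lost.

\paragraph{The Matching Lower Bound.}
We show that every set of size slightly above $q^{(1-\eps)n}$ contains $c$ points of rank at most $\eps c+2\log_2c+1$. The configuration is built in rounds. In each round we join several disjoint copies of the current configuration, and use the pigeonhole principle to force one more linear relation among them. The relation costs one fixed vector, which all later copies share. There are at most $\log_2c$ rounds. If the copies overlap too much for the process to continue, then the overlaps themselves supply the points we need.

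\paragraph{Implications for List-recovery.}
The subcode method of~\cite{Gur11,GW13} turns our sets into explicit codes of rate $R$ that are $(1-R-\eps,\ell,O(\ell/\eps^2))$ list-recoverable. This removes the factor $\log(\ell/\eps)$ from the best list size in~\cite{BCC26}. For subcodes of folded Reed--Solomon codes, it also lowers the accompanying encoding time from $n^{\poly(\ell/\eps)}$ to $O_{\ell,\eps}(1)\poly(n)$.

\paragraph{What Remains Open.}
We do not obtain polynomial time for all $r$. Our sets are available whenever $n\ge\poly(r/(\eta\eps))$, but beyond the range above they need a preprocessing step that is exponential in $\poly(r/(\eta\eps))$. By~\cite{PR04}, a polynomial-time construction over $\F_2$ with $r=n/2$, $c=O(n)$ and constant $\eps<1$ would give explicit bipartite Ramsey graphs of optimal order.

\subsection{Related Work}

\paragraph{Random Polynomials.}
Guruswami and Wang~\cite{GW13} showed that a random low-degree polynomial over an extension field gives a subspace evasive set. It is remarked in~\cite{BCC26} that one can search this family to find a small ``local'' evasive set. We use a family of the same kind and exhibit a good member of it.

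\paragraph{Generic Coefficients.}
Replacing random coefficients by elements that satisfy no low-degree equation is a classical device in algebraic complexity, going back to Strassen~\cite{Str74}. Our elimination step is the standard monomial count for annihilating polynomials. It is close to the arguments of Shoup and Smolensky~\cite{SS97} and to Raz's elusive functions~\cite{Raz10}.

\paragraph{Small Dense Configurations.}
The lower bound of~\cite{ST24} comes from the Erd\H{o}s box theorem, and it remains stronger than ours when $r$ is close to $\log_2(1/\eps)$. Our proof is closer to the work of Janzer, Methuku, Milojevi\'c and Sudakov~\cite{JMMS25} on the Brown--Erd\H{o}s--S\'os problem. They repeatedly glue copies of a hypergraph until a sunflower appears, and they also incur a logarithmic error. Our configurations play the role of the balanced rooted trees of Bukh and Conlon~\cite{BC18}.

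\paragraph{Lines.}
For affine lines, F\"uhrer and Taranchuk~\cite{FT24} achieve $c=O(\sqrt{1/\eps})$. So $r/\eps$ is not the right answer when $r$ is very small compared with $\log(1/\eps)$.

\subsubsection*{Paper Structure}
Section~\ref{sec:elim} shows that low-rank configurations force polynomial equations. Section~\ref{sec:explicit} uses this to construct evasive sets. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:LR} gives the application to codes.

\paragraph{Notation.}
Logarithms are to base $2$, and rank is taken over $\F_q$ unless stated otherwise. For sets of vectors $Y$ and $Z$, we write $\rank(Y\mid Z)=\rank(Y\cup Z)-\rank(Z)$. This quantity cannot increase when $Z$ grows.

As in~\cite{BCC26}, time is measured in $\F_q$-operations. Our construction also uses two irreducible polynomials over $\F_q$, of prescribed degrees at most $n$, and any choice of them works. They can be found deterministically in time $\poly(n,p,\log q)$, where $p$ is the characteristic~\cite{Sho90}. This is $\poly(n)$ when $q$ is fixed or $q\le\poly(n)$. For larger characteristic, they can be found by a zero-error randomized algorithm in expected time $\poly(n,\log q)$.

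\section{From Low Rank to Polynomial Equations}\label{sec:elim}

Fix integers $1\le b<m$ and $s\ge2$, and an integer $N\ge1$ coprime to $m$. Let $K=\F_{q^N}$, and let $g\in\F_q[\xi]$ be monic and irreducible of degree $m$. Since $\gcd(m,N)=1$, the polynomial $g$ stays irreducible over $K$. Hence $L=K[\xi]/(g)$ is a field.

We identify $L$ with $K^m$ through the basis $1,\xi,\dots,\xi^{m-1}$. The structure constants of multiplication in this basis lie in $\F_q$. Let $\iota\colon K^{m-b}\to L$ append $b$ zero coordinates, and let $\pi\colon L\to K^b$ keep the last $b$ coordinates.

\begin{definition}\label{def:family}
Put $M=ms$. For $\theta\in K^M$, viewed as a tuple $(\theta^{(0)},\dots,\theta^{(s-1)})\in L^s$, define
\[
f_\theta(x)=\pi\Bigl(\sum_{i=0}^{s-1}\theta^{(i)}\iota(x)^i\Bigr),
\qquad
A_\theta=\{(x,f_\theta(x)):x\in K^{m-b}\}\subseteq K^m.
\]
\end{definition}

We regard $K^m$ as a vector space of dimension $mN$ over $\F_q$. The next theorem says that $A_\theta$ is evasive unless $\theta$ satisfies a low-degree equation over $\F_q$.

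\begin{theorem}\label{thm:elim}
Let $r\ge1$, and put $h=bs$ and $\nu=rm$. Suppose that $h>\nu$, and let $D$ be a positive integer with $D^{h-\nu}\ge M^{3h}$. Then there is a family $\mathcal P$ of at most $q^{rs}2^M$ nonzero polynomials in $\F_q[\Theta_1,\dots,\Theta_M]$, each of total degree at most $D$, with the following property. If $\theta\in K^M$ and $P(\theta)\ne0$ for all $P\in\mathcal P$, then $A_\theta$ is $(r,s-1)$ subspace evasive over $\F_q$.

The family can be computed in time $q^{rs}(DM)^{O(M)}$.
\end{theorem}

\begin{proof}
Note that $\nu<h<M$. We define one polynomial $P_{a,S}$ for each matrix $a\in\F_q^{s\times r}$ and each set $S\subseteq[M]$ of size $h$.

\emph{The linear system.}
Let $Z_1,\dots,Z_r$ be $m$-tuples of indeterminates, so that $Z=(Z_1,\dots,Z_r)$ consists of $\nu$ indeterminates. For $j\in[s]$, write
\[
(X_j,Y_j)=\sum_{i=1}^r a_{ji}Z_i,
\]
where $X_j$ has $m-b$ entries and $Y_j$ has $b$ entries. The equations $f_\Theta(X_j)=Y_j$, for $j\in[s]$, are linear in $\Theta$. They take the form
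\begin{equation}\label{eq:system}
\Phi(Z)\,\Theta=Y(Z),
\end{equation}
where $\Phi$ is an $h\times M$ matrix and $Y$ is a vector of $h$ linear forms over $\F_q$. Since the structure constants of $L$ lie in $\F_q$, each entry of $\Phi$ is a polynomial in $\F_q[Z]$ of degree at most $s-1$.

Let $\Phi_S$ and $\Phi_{\bar S}$ consist of the columns inside and outside $S$, and put $\Delta=\det\Phi_S$. Define $Q_1,\dots,Q_M\in\F_q[Z,\Theta_{\bar S}]$ by
\[
(Q_\mu)_{\mu\in S}=\adj(\Phi_S)\bigl(Y-\Phi_{\bar S}\Theta_{\bar S}\bigr),
\qquad
Q_\mu=\Delta\,\Theta_\mu\quad(\mu\notin S).
\]
The polynomial $\Delta$ and each $Q_\mu$ have degree at most $h(s-1)$ in $Z$ and at most $1$ in $\Theta_{\bar S}$. By Cramer's rule, every solution $(z,\theta)$ of~\eqref{eq:system} over $K$ satisfies
\begin{equation}\label{eq:cramer}
Q_\mu(z,\theta_{\bar S})=\Delta(z)\,\theta_\mu\qquad\text{for all }\mu\in[M].
\end{equation}

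\emph{Eliminating the unknowns.}
For $\alpha\in\mathbb Z_{\ge0}^M$ with $|\alpha|\le D$, let
\[
R_\alpha=\Delta^{D-|\alpha|}\prod_{\mu=1}^MQ_\mu^{\alpha_\mu}.
\]
Each $R_\alpha$ has degree at most $Dh(s-1)<DM^2$ in the $\nu$ variables $Z$, and degree at most $D$ in the $M-h$ variables $\Theta_{\bar S}$. So all the $R_\alpha$ lie in an $\F_q$-space of dimension at most
\[
(DM^2)^\nu\binom{D+M-h}{M-h}.
\]
The number of indices $\alpha$ is
\[
\binom{D+M}{M}
=\binom{D+M-h}{M-h}\prod_{i=M-h+1}^{M}\frac{D+i}{i}
>\binom{D+M-h}{M-h}\Bigl(\frac DM\Bigr)^h.
\]
Since $D^{h-\nu}\ge M^{3h}\ge M^{h+2\nu}$, we have $(D/M)^h\ge(DM^2)^\nu$. Thus there are more indices than dimensions, and there is a nontrivial relation $\sum_\alpha\lambda_\alpha R_\alpha=0$ with $\lambda_\alpha\in\F_q$. Set
\[
P_{a,S}=\sum_\alpha\lambda_\alpha\Theta^\alpha.
\]
This polynomial is nonzero and has degree at most $D$. By~\eqref{eq:cramer}, every solution $(z,\theta)$ of~\eqref{eq:system} satisfies
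\begin{equation}\label{eq:vanish}
\Delta(z)^D\,P_{a,S}(\theta)=0.
\end{equation}
Let $\mathcal P$ consist of all the $P_{a,S}$. Each of them is found by expanding the $R_\alpha$ and solving a linear system of size $(DM)^{O(M)}$.

\emph{Evasiveness.}
Suppose that $A_\theta$ contains $s$ distinct points $(x_j,y_j)$ of rank at most $r$. Then there are $a\in\F_q^{s\times r}$ and $z_1,\dots,z_r\in K^m$ with $(x_j,y_j)=\sum_ia_{ji}z_i$ for all $j$. So $(z,\theta)$ solves~\eqref{eq:system} for this $a$.

The matrix $\Phi(z)$ represents the $K$-linear map
\[
K^M\to(K^b)^s,\qquad\theta'\mapsto(f_{\theta'}(x_1),\dots,f_{\theta'}(x_s)).
\]
Distinct points of a graph have distinct inputs, so $\iota(x_1),\dots,\iota(x_s)$ are distinct elements of the field $L$. A polynomial over $L$ of degree less than $s$ can take any prescribed values at these elements, and $\pi$ is onto. Hence $\Phi(z)$ has rank $h$ over $K$.

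Choose $S$ with $\det\Phi_S(z)\ne0$. Then~\eqref{eq:vanish} gives $P_{a,S}(\theta)=0$.
\end{proof}

\section{Explicit Subspace Evasive Sets}\label{sec:explicit}

It remains to choose a point $\theta$ at which no polynomial of $\mathcal P$ vanishes. We find one on the Kronecker curve
\[
\theta(T)=\bigl(T,\;T^{D+1},\;T^{(D+1)^2},\;\dots,\;T^{(D+1)^{M-1}}\bigr).
\]

\begin{lemma}\label{lem:kronecker}
In the setting of Theorem~\ref{thm:elim}, put $H=(D+1)^M$.
\begin{enumerate}
\item If $N\ge H$ and $K=\F_q(\tau)$, then $A_{\theta(\tau)}$ is $(r,s-1)$ subspace evasive.
\item If $N>rs+M+\log H$, then an element $\tau\in K$ for which $A_{\theta(\tau)}$ is $(r,s-1)$ subspace evasive can be found in time $q^{2rs}(DM)^{O(M)}\poly(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Base-$(D+1)$ expansions are unique. So the substitution $\Theta=\theta(T)$ sends distinct monomials of degree at most $D$ to distinct powers of $T$, all with exponent below $H$. Hence, for each $P\in\mathcal P$, the polynomial $P(\theta(T))\in\F_q[T]$ is nonzero and has degree less than $H$.

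In the first case, $\tau$ has degree $N\ge H$ over $\F_q$, so it is a root of none of these polynomials.

In the second case, these polynomials together have at most $q^{rs}2^MH<q^N$ roots. Compute $\mathcal P$ and test $q^{rs}2^MH+1$ distinct elements of $K$. One of them is not a root.

In both cases Theorem~\ref{thm:elim} applies.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $q$ be a prime power, $r\ge1$, $\eps\in(0,1)$ and $\eta\in(0,1]$, and put
\[
B=\frac{r}{(\eta\eps)^2}\log\frac{2r}{\eta\eps}.
\]
For every $n\ge(2r/(\eta\eps))^C$, there is a map $f\colon\F_q^k\to\F_q^{n-k}$ with $k\ge(1-\eps)n$ whose graph $A\subseteq\F_q^n$ is $(r,c)$ subspace evasive with
\[
c<(1+\eta)\,\frac r\eps.
\]
Moreover:
\begin{enumerate}
\item If $n\ge2^{CB}$, then $f$ can be evaluated in time $n^{O(1)}$, with an absolute constant in the exponent.
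\item For all $n$ in the stated range, the same holds after a deterministic preprocessing step that takes time $q^{O(r^2/\eps)}2^{O(B)}n^{O(1)}$.
\end{enumerate}
\end{theorem}

Evaluating $f$ gives both an encoder and a membership oracle for $A$. The choice $\eta=\eps/r$ gives $c<r/\eps+1$, that is, $c\le\lceil r/\eps\rceil$. This is the first part of Theorem~\ref{thm:informal}. For fixed $\eps$ and $\eta$ we have $B=O(r\log2r)$, so part~1 covers all $r\le\delta\log n/\log\log n$ for some $\delta=\delta(\eps,\eta)>0$.

\begin{proof}
Set
\[
b=\Bigl\lceil\frac5\eta\Bigr\rceil,\qquad
m=\Bigl\lceil\frac b\eps\Bigr\rceil+1,\qquad
s=\Bigl\lceil\frac{(b+1)rm}{b^2}\Bigr\rceil,\qquad
M=ms,\qquad
D=M^{3(b+1)}.
\]
Then $b<m$ and $s\ge2$. Also $h=bs\ge(1+1/b)\nu$, so $h-\nu\ge h/(b+1)$. It follows that $D^{h-\nu}\ge M^{3h}$, as Theorem~\ref{thm:elim} requires. Let $N$ be the least integer with $N\ge n/m$ and $N\equiv1\pmod m$. Then $N$ is coprime to $m$, and $N<n/m+m$.

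\emph{Intersection size.}
Put $c=s-1$. Since $m<b/\eps+2\le(b+2)/\eps$, we have
\[
c<\Bigl(1+\frac1b\Bigr)\frac{rm}b
<\Bigl(1+\frac1b\Bigr)\Bigl(1+\frac2b\Bigr)\frac r\eps
\le\Bigl(1+\frac5b\Bigr)\frac r\eps
\le(1+\eta)\frac r\eps.
\]

\emph{Choice of coefficients.}
We have $b=O(1/\eta)$, $m=O(1/(\eta\eps))$, $s=O(r/\eps)$ and $M=O(r/(\eta\eps^2))$. Hence both $\log H$ and $M\log(DM)$ are $O(Mb\log M)=O(B)$.

Take $C$ large enough. Then $n\ge(2r/(\eta\eps))^C$ implies $n\ge m^3$ and $N>rs+M+\log H$, while $n\ge2^{CB}$ implies $N\ge H$. In either case Lemma~\ref{lem:kronecker} supplies $\theta=\theta(\tau)$ such that $A_\theta$ is $(r,c)$ subspace evasive. When $N\ge H$, we take $\tau$ to be the class of $T$ in the presentation of $K$ as a quotient of $\F_q[T]$, and no search is needed. Otherwise the search takes the time stated in part~2.

\emph{Size.}
Since $\eps m\ge b+\eps$, we have $b/m\le\eps-\eps/m$. Since $b/\eps<m$ and $n\ge m^3$, we have $bm\le\eps n/m$. Therefore
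\[
bN<\frac{bn}m+bm\le\eps n.
\]
Put $k=n-bN$, so that $(1-\eps)n\le k\le(m-b)N$. Identify $K$ with $\F_q^N$, and let $f$ be the restriction of $f_\theta$ to a $k$-dimensional coordinate subspace of $K^{m-b}$. The graph $A\subseteq\F_q^n$ of $f$ has $q^k$ points. An injective $\F_q$-linear map carries it into $A_\theta$, so it is $(r,c)$ subspace evasive.

\emph{Running time.}
Computing $\theta(\tau)$ takes $O(M\log(D+1))$ multiplications in $K$. Evaluating $f$ takes $O(s)$ operations in $L$. Both are polynomial in $n$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We now show that every large set contains a configuration whose rank is close to an $\eps$ fraction of its size.

\begin{theorem}\label{thm:lower}
Let $\eps\in(0,1)$ and let $c\ge1$ be an integer. Every set $A\subseteq\F_q^n$ with $|A|\ge16^cq^{(1-\eps)n}$ contains $c$ distinct points of rank at most $\eps c+2\log c+1$.
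\end{theorem}

\subsection{Gluing Configurations}

Start from $p_0=d_0=1$. For $i\ge0$, define
\[
\sigma_i=d_i-\eps p_i,\qquad
t_i=\lfloor1/\sigma_i\rfloor+1,\qquad
p_{i+1}=t_ip_i,\qquad
d_{i+1}=t_id_i-1.
\]
This recursion computes the Engel expansion of $\sigma_0=1-\eps$. We have $\sigma_{i+1}=t_i\sigma_i-1$, and induction gives
\begin{equation}\label{eq:engel}
0<\sigma_{i+1}\le\sigma_i<1,\qquad t_i\ge2,\qquad(t_i-1)\sigma_i\le1.
\end{equation}
We will choose vectors $v_1,v_2,\ldots\in\F_q^n$ one at a time. Write $V_i=\{v_1,\dots,v_i\}$, with $V_0=\emptyset$.

\begin{definition}
A \emph{unit of level $i$} is a set $Y\subseteq A$ of size $p_i$, together with a marked point $x\in Y$, such that:
\begin{enumerate}
\item[(U1)] $\rank(Y\mid V_i\cup\{x\})\le d_i-1$;
\item[(U2)] $\rank(Y\mid V_i\cup J)\le\eps|Y\setminus J|$ for every nonempty $J\subseteq Y$.
\end{enumerate}
\end{definition}

Each point of $A$ is a unit of level $0$. By (U1), every unit of level $i$ satisfies
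\begin{equation}\label{eq:cost}
\rank(Y\mid V_i)\le d_i=\eps|Y|+\sigma_i.
\end{equation}
Property (U2) says that once a unit meets the points already chosen, the rest of it can be added at an average cost of at most $\eps$ dimensions per point.

\begin{lemma}\label{lem:glue}
Let $t=t_i$, and let $(Y_1,x_1),\dots,(Y_t,x_t)$ be disjoint units of level $i$ with $x_1+\dots+x_t=v_{i+1}$. Then $Y=Y_1\cup\dots\cup Y_t$, with marked point $x_1$, is a unit of level $i+1$.
\end{lemma}

\begin{proof}
Clearly $|Y|=p_{i+1}$.

For (U1), start from $V_{i+1}\cup\{x_1\}$. Adding $x_2,\dots,x_t$ raises the rank by at most $t-2$, because the marked points sum to $v_{i+1}$. After that, each $Y_a$ raises it by at most $d_i-1$. The total is at most $td_i-2=d_{i+1}-1$.

For (U2), let $J\subseteq Y$ be nonempty and put $I=\{a:Y_a\cap J=\emptyset\}$. Then $|I|\le t-1$. Start from $V_{i+1}\cup J$ and first add the sets $Y_a$ with $a\notin I$. By (U2) at level $i$, each raises the rank by at most $\eps|Y_a\setminus J|$. If $I$ is empty, we are done.

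Otherwise, the sum of the points $x_a$ with $a\in I$ is now in the span. Adding these points therefore raises the rank by at most $|I|-1$. By (U1) at level $i$, each $Y_a$ with $a\in I$ then raises it by at most $d_i-1$. By~\eqref{eq:engel}, these last two steps cost at most
\[
|I|d_i-1=\eps|I|p_i+|I|\sigma_i-1\le\eps|I|p_i.
\]
Since $|I|p_i=\sum_{a\in I}|Y_a\setminus J|$, the total cost is at most $\eps|Y\setminus J|$.
\end{proof}

\subsection{Finding a Configuration of Low Rank}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\Lambda=c^32^c$, so that $c<\Lambda\le16^c$. We build families $\mathcal M_0,\mathcal M_1,\dots$, where $\mathcal M_i$ consists of at least $\Lambda q^{\sigma_in}$ pairwise disjoint units of level $i$, and $p_i\le c$. We begin by letting $\mathcal M_0$ consist of the points of $A$.

\emph{One round.}
Suppose that $\mathcal M_i$ has been built. If $p_{i+1}>c$, we stop and put $j=i$. Call this Case~A.

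Otherwise $t=t_i$ satisfies $2\le t\le c$. The number of $t$-element subfamilies of $\mathcal M_i$ is at least
\[
(|\mathcal M_i|/t)^t\ge(\Lambda/c)^2q^{t\sigma_in}.
\]
Let $v_{i+1}$ be the most frequent value of the sum of the marked points of such a subfamily. Distinct subfamilies have distinct unions. So Lemma~\ref{lem:glue} gives a family $\mathcal G$ of at least $(\Lambda/c)^2q^{\sigma_{i+1}n}$ units of level $i+1$, with distinct underlying sets.

If some point $y$ lies in more than $2^c$ members of $\mathcal G$, we stop and put $j=i+1$. Call this Case~B.

Otherwise, each member of $\mathcal G$ meets at most $c2^c$ members, counting itself. A greedy choice then gives a pairwise disjoint subfamily $\mathcal M_{i+1}$ of size at least
\[
\frac{\Lambda^2}{c^32^c}\,q^{\sigma_{i+1}n}=\Lambda q^{\sigma_{i+1}n},
\]
and we continue.

Since $p_i\ge2^i$, the process stops. In both cases $p_j\le c$, and hence $j\le\log c$.

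\emph{Filling up to $c$ points.}
Suppose that $\mathcal M_0,\dots,\mathcal M_{w-1}$ have been built, and that $Z\subseteq A$ satisfies $0\le c-|Z|<p_w$. We claim that $Z$ extends to a set $X\subseteq A$ of size $c$ with
\begin{equation}\label{eq:fill}
\rank(X\mid V_j\cup Z)\le\eps(c-|Z|)+w.
\end{equation}
To see this, write $c-|Z|=\sum_{i<w}a_ip_i$ with integers $0\le a_i\le t_i-1$. For each $i<w$, add $a_i$ units from $\mathcal M_i$, each disjoint from all points chosen before it. This is possible because $\mathcal M_i$ has more than $c$ pairwise disjoint members. By~\eqref{eq:cost} and~\eqref{eq:engel}, the units of level $i$ raise the rank by at most $\eps a_ip_i+a_i\sigma_i\le\eps a_ip_i+1$. Summing over $i$ proves~\eqref{eq:fill}.

\emph{Case A.}
Apply~\eqref{eq:fill} with $Z=\emptyset$ and $w=j+1$. This gives $\rank(X\mid V_j)\le\eps c+j+1$.

\emph{Case B.}
Let $Z$ initially be one member of $\mathcal G$ that contains $y$. By~\eqref{eq:cost},
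\begin{equation}\label{eq:invariant}
\rank(Z\mid V_j)\le\eps|Z|+1.
\end{equation}
While $|Z|\le c-p_j$, choose a member $Y$ of $\mathcal G$ with $y\in Y$ and $Y\not\subseteq Z$. One exists because $Z$ has at most $2^c$ subsets. Replace $Z$ by $Z\cup Y$. Property (U2), applied to the nonempty set $J=Y\cap Z$, shows that~\eqref{eq:invariant} is preserved.

This loop ends with $0\le c-|Z|<p_j$. Applying~\eqref{eq:fill} with $w=j$ again gives $\rank(X\mid V_j)\le\eps c+j+1$.

In both cases, $\rank(X)\le|V_j|+\eps c+j+1\le\eps c+2\log c+1$.
\end{proof}

We can now deduce the second part of Theorem~\ref{thm:informal}.

\begin{corollary}\label{cor:lower}
Let $r\ge1$, $\eps\in(0,1)$ and $n\ge4r^2/(\eps^2(1-\eps))$. If $A\subseteq\F_q^n$ is $(r,c)$ subspace evasive and $|A|\ge q^{(1-\eps)n}$, then
\[
c\ge\left\lfloor\frac{r-2\log(r/\eps)-2}{\eps}\right\rfloor.
\]
\end{corollary}

\begin{proof}
Let $c'$ denote the right-hand side, and note that $c'\le r/\eps$. The claim is trivial if $c'\le1$, so assume $c'\ge2$. Put $\eps'=\eps+(1-\eps)/c'$, which is less than $1$. The bound on $n$ gives $(1-\eps)n/c'\ge4c'$. Hence
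\[
|A|\ge q^{(1-\eps)n/c'}\,q^{(1-\eps')n}\ge16^{c'}q^{(1-\eps')n}.
\]
By Theorem~\ref{thm:lower}, $A$ contains $c'$ points of rank at most
\[
\eps'c'+2\log c'+1\le\eps c'+2\log(r/\eps)+2\le r.
\]
Therefore $c\ge c'$.
\end{proof}

\section{Explicit List-recoverable Codes}\label{sec:LR}

Consider a code in $\Sigma^n$ and sets $S_1,\dots,S_n\subseteq\Sigma$ of size at most $\ell$. Their \emph{list at radius $\rho$} consists of the codewords $y$ with $y_i\notin S_i$ for at most $\rho n$ indices $i$. The code is \emph{$(\rho,\ell,L)$ list-recoverable} if every such list has at most $L$ elements. We use the following known codes.

\begin{theorem}[{\cite{GW13,GGH26}, as formulated in \cite[Sections 5.2 and 5.4]{BCC26}}]\label{thm:base}
Fix $\ell\ge1$ and $R,\eps>0$ with $R+\eps<1$. For all large $n$, there is an explicit injective $\F_q$-linear map $\Enc\colon\F_q^k\to(\F_q^u)^n$ with $k/(un)\ge R$, such that every list of its image at radius $1-R-\eps$ has rank $O(\ell/\eps)$. This holds in each of two settings:
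\begin{enumerate}
\item folded Reed--Solomon codes, with $u=\lceil16\ell/\eps^2\rceil$ and any prime power $q>un$;
\item Alon--Edmonds--Luby codes, with $q=2$ and $u=\exp(O(\ell^2/\eps^2))$.
\end{enumerate}
In both settings, $\Enc$ can be computed in time $O_{\ell,\eps}(1)\poly(n)$.
\end{theorem}

\begin{corollary}
Fix $\ell\ge1$ and $R,\eps>0$ with $R+\eps<1$. For all large $n$, there are explicit codes of length $n$ and rate at least $R$ that are $(1-R-\eps,\ell,O(\ell/\eps^2))$ list-recoverable and can be encoded in time $O_{\ell,\eps}(1)\poly(n)$. The alphabet size can be taken to be $(n\ell/\eps^2)^{O(\ell/\eps^2)}$ or $\exp(\exp(O(\ell^2/\eps^2)))$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:base} with rate $R+\eps/2$ and gap $\eps/2$. In the first setting, take $q$ to be the least power of $2$ above $un$. Every list at radius $1-R-\eps$ then has rank at most some $r=O(\ell/\eps)$.

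For large $n$, Theorem~\ref{thm:main} gives an $(r,\lceil2r/\eps\rceil)$ subspace evasive set $A\subseteq\F_q^k$ of size at least $q^{(1-\eps/2)k}$. The code $\Enc(A)$ has rate at least $(1-\eps/2)(R+\eps/2)\ge R$. The messages of any of its lists lie in $A$ and span at most $r$ dimensions. So there are at most $\lceil2r/\eps\rceil=O(\ell/\eps^2)$ of them. To encode, evaluate the map $f$ of Theorem~\ref{thm:main} and then apply $\Enc$.
\end{proof}

\section*{AI Methodology}
This paper, including its proofs, was produced by an AI model. The proofs have not been checked by a proof assistant.

\begin{thebibliography}{JMMS25}
\small

\bibitem[BC18]{BC18}
B.~Bukh and D.~Conlon. Rational exponents in extremal graph theory. \emph{J. Eur. Math. Soc.}, 2018.

\bibitem[BCC+26]{BCC26}
J.~Brakensiek, Y.~Chen, M.~Cheraghchi, R.~Goyal, V.~Guruswami, A.~Putterman, and Z.~Zhang. Explicit subspace evasive sets via subspace designs. arXiv:2611.14909, 2026.

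\bibitem[BS14]{BS14}
A.~Ben-Aroya and I.~Shinkar. A note on subspace evasive sets. \emph{Chicago J. Theoret. Comput. Sci.}, 2014.

\bibitem[DL12]{DL12}
Z.~Dvir and S.~Lovett. Subspace evasive sets. \emph{STOC}, 2012.

\bibitem[FT24]{FT24}
J.~F\"uhrer and V.~Taranchuk. Large line-free sets and their applications. arXiv:2403.18611, 2024.

\bibitem[GGH26]{GGH26}
R.~Goyal, V.~Guruswami, and J.-T.~Hsieh. Explicit constant-alphabet subspace design codes. arXiv:2604.15218, 2026.

\bibitem[Gur11]{Gur11}
V.~Guruswami. Linear-algebraic list decoding of folded Reed--Solomon codes. \emph{CCC}, 2011.

\bibitem[GW13]{GW13}
V.~Guruswami and C.~Wang. Linear-algebraic list decoding for variants of Reed--Solomon codes. \emph{IEEE Trans. Inform. Theory}, 2013.

\bibitem[JMMS25]{JMMS25}
O.~Janzer, A.~Methuku, A.~Milojevi\'c, and B.~Sudakov. Power saving for the Brown--Erd\H{o}s--S\'os problem. \emph{Discrete Analysis}, 2025. arXiv:2311.12765.

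\bibitem[PR04]{PR04}
P.~Pudl\'ak and V.~R\"odl. Pseudorandom sets and explicit constructions of Ramsey graphs. In \emph{Complexity of Computations and Proofs}, Quaderni di Matematica 13, 2004.

\bibitem[Raz10]{Raz10}
R.~Raz. Elusive functions and lower bounds for arithmetic circuits. \emph{Theory of Computing}, 2010.

\bibitem[Sho90]{Sho90}
V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 1990.

\bibitem[SS97]{SS97}
V.~Shoup and R.~Smolensky. Lower bounds for polynomial evaluation and interpolation problems. \emph{Computational Complexity}, 1996/97.

\bibitem[ST24]{ST24}
B.~Sudakov and I.~Tomon. Evasive sets, covering by subspaces, and point-hyperplane incidences. \emph{Discrete Comput. Geom.}, 2024. arXiv:2207.13077.

\bibitem[Str74]{Str74}
V.~Strassen. Polynomials with rational coefficients which are hard to compute. \emph{SIAM J. Comput.}, 1974.

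\end{thebibliography}

\end{document}
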